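\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}

\begin{document}

\title[Optimal angle bounds for conforming triangulations]{Optimal angle bounds for conforming triangulations of planar graphs and polyhedral surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop found the optimal angle bounds for triangulations of simple polygons. We treat planar straight line graphs and polyhedral surfaces, where the triangulations of adjacent faces have to match. For every interval containing $[2\pi/7,2\pi/5]$, we prove that a conforming triangulation with all angles in the interval exists unless a single corner rules it out. Both endpoints are sharp, and the number of triangles is optimal up to a constant factor. In particular, if all input angles are at least $36^\circ$, then there is a conforming triangulation with all angles between $36^\circ$ and $72^\circ$.
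\end{abstract}

\maketitle

\section{Introduction}

In \cite{BZ}, Burago-Zalgaller proved that every polyhedral surface can be subdivided into acute triangles. Other proofs were given in \cite{Ma,Sa}. How close to equilateral the triangles can be made is a basic question in mesh generation. See \cite{BE,BEG,Ch,Ru,Sh}. For a simple polygon, it was answered by Bishop \cite{B1}, building on Gerver's work on dissections \cite{Ge}. For a planar straight line graph, Bishop \cite{B2} obtained bounds which involve an unspecified constant, and the sharp bounds were left open. In this paper, we find the sharp bounds, both in the plane and on polyhedral surfaces. Our starting point is the method by which Chen-Luo-Xu \cite{CLX}, following Luo-Sun-Wu \cite{LSW}, control the angles of finely subdivided equilateral triangulations.

\subsection{Definitions}

A \emph{polyhedral surface} $S$ is a compact oriented surface, with or without boundary, made of finitely many Euclidean triangles glued isometrically along edges. Let $\Gamma\subset S$ be a finite embedded graph with geodesic edges. We require that $\Gamma$ contain $\partial S$ and that every cone point be a vertex of $\Gamma$. Isolated vertices are allowed. If $S$ is a polygonal domain in the plane, then $\Gamma$ is a \emph{planar straight line graph} (PSLG). Another example is the boundary of a polyhedron in space together with its edge graph.

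A \emph{conforming triangulation} of $(S,\Gamma)$ is an edge-to-edge decomposition $\T$ of $S$ into Euclidean triangles, such that every vertex of $\Gamma$ is a vertex of $\T$ and every edge of $\Gamma$ is a union of edges of $\T$. New vertices may be placed anywhere. Loops and multiple edges are permitted, although they cannot occur in the two examples above. We write $|\T|$ for the number of triangles.

If all angles of a triangle lie in $[a,b]$, then they also lie in $[\pi-2b,\pi-2a]$. Intersecting these two intervals, we may restrict attention to intervals with
\begin{equation}\label{window}
0<a<\frac{\pi}{3}<b,\qquad \pi-2b\le a,\qquad b\le\pi-2a.
\end{equation}
Such an interval is called a \emph{window}. Taking this intersection preserves the property of containing $[2\pi/7,2\pi/5]$.

\begin{definition}
A corner of $(S,\Gamma)$ at a vertex $v$ is a component of $D\setminus\Gamma$, where $D$ is a small metric disk centered at $v$. The pair $(S,\Gamma)$ satisfies the corner condition for a window $[a,b]$ if the angle of every corner belongs to $\bigcup_{k\ge1}[ka,kb]$.
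\end{definition}

A conforming triangulation divides each corner into angles of triangles. So the corner condition is necessary for a conforming triangulation with all angles in $[a,b]$ to exist.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $[a,b]$ be a window containing $[2\pi/7,2\pi/5]$, and suppose that $(S,\Gamma)$ satisfies the corner condition for $[a,b]$. Let $\K$ be any conforming triangulation of $(S,\Gamma)$. Suppose that its angles are at least $\eta>0$ and that the total angle at each vertex is at most $\Theta$. Then there are a constant $C=C(a,b,\eta,\Theta)$ and a conforming triangulation $\T$ of $(S,\Gamma)$ such that
\begin{enumerate}
\item[(a)] all angles of $\T$ lie in $[a,b]$,
\item[(b)] $|\T|\le C|\K|$,
\item[(c)] apart from at most $C$ triangles for each vertex of $\Gamma$, all triangles of $\T$ have their angles in $[2\pi/7,2\pi/5]$.
\end{enumerate}
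\end{theorem}

Some $\K$ always exists, so for these windows the corner condition is necessary and sufficient. For a PSLG one can take $\Theta=2\pi$. Part (b) then says that the bounds $[a,b]$ cost only a constant factor more triangles than any fixed lower bound $\eta$ on the angles.

\begin{corollary}\label{sharp bounds}
Let $0<t\le\pi/4$. If every corner of $(S,\Gamma)$ has angle at least $t$, then $(S,\Gamma)$ has a conforming triangulation with all angles in
$$\Big[\,t,\ \max\Big\{\frac{\pi-t}{2},\,2t\Big\}\Big].$$
No smaller interval has this property. For $t>\pi/4$, the lower bound $t$ cannot be guaranteed.
\end{corollary}

For instance, $t=36^\circ$ gives $[36^\circ,72^\circ]$, and $t=45^\circ$ gives $[45^\circ,90^\circ]$. The next result shows that Theorem \ref{main} covers every window for which the corner condition is sufficient.

\begin{proposition}\label{thresholds}
If a window $[a,b]$ does not contain $[2\pi/7,2\pi/5]$, then some PSLG satisfies the corner condition for $[a,b]$ and has no conforming triangulation with all angles in $[a,b]$.
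\end{proposition}

The closest earlier results that we know are those of Bishop. In \cite{B1}, he determines the optimal upper bound and, separately, the optimal lower bound for a simple polygon. The vertices on the boundary are placed by a conformal map, so the triangulations of two adjacent polygons do not match in general. In \cite{B2}, he proves Corollary \ref{sharp bounds} for PSLGs when $t\le\theta_0$, where $\theta_0>0$ is not explicit. By Corollary \ref{sharp bounds}, his interval $[t,(\pi-t)/2]$ can be guaranteed exactly when $t\le36^\circ$. Delaunay refinement gives lower bounds between about $20^\circ$ and $30^\circ$, under restrictions on the input angles \cite{Ch,Ru,Sh}.

Theorem \ref{main} does not contain all of Bishop's results. For simple polygons, \cite{B1} also treats upper bounds below $2\pi/5$ and lower bounds above $2\pi/7$, where there are global obstructions. In \cite{B2}, thin triangles occur only at the sharp vertices themselves, while (c) allows a bounded number of them nearby. We do not estimate the constant $C$.

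The angle control in \cite[Section 3]{CLX} and \cite[Section 5]{LSW} is obtained in two steps. Each corner is first filled with copies of a discrete power map, glued along rays. The remaining defect is then spread over so fine a subdivision that removing it hardly changes any angle. We use the same two steps, and modify each of them so that the two sides of an edge match. At a vertex, we use maps whose boundary values do not depend on the angle of the corner. In the interior, the defect is carried by widely spaced pairs of vertices of degrees $5$ and $7$.

Conformal maps with vertices of degrees $5$ and $7$ were used for angle bounds in \cite{B1,CM,Ge}. A pair of such vertices is a dislocation of the triangular lattice. The idea that dislocations make up for the non-integrability of a lattice frame is classical \cite{Nye}. Constructing a mesh from a frame field and a periodic position field is a known numerical method \cite{JTPS,RLLSA}.

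\subsection{Organization}

Section \ref{prelim} introduces frames and lattice structures. Section \ref{models} constructs three local models which obey the angle bounds exactly. Section \ref{global} assembles them and proves the results above.

\section{Preliminaries on lattice structures}\label{prelim}

Until Subsection \ref{sharpness}, we fix a window $[a,b]\supset[2\pi/7,2\pi/5]$.

\subsection{Frames}

Set $w=e^{i\pi/3}$ and $\Lambda=\Z+\Z w$, and let $\triangle$ be the triangle with vertices $0,1,w$. The translates of $\pm\triangle$ by $\Lambda$ are the \emph{lattice triangles}, and the lines containing their sides are the \emph{lattice lines}. A map $F$ from a lattice triangle to the plane is \emph{good} if the affine map that agrees with $F$ at the three vertices preserves orientation and its image has all angles in $[a,b]$.

Let $\U$ be the open set of orientation-preserving real linear maps $A:\C\to\C$ such that all angles of $A(\triangle)$ lie in $(a,b)$. It contains the group $\C^*$ of similarities. It is invariant under $A\mapsto cA$ for $c\in\C^*$, and under $A\mapsto Aw$, where $(Aw)(\zeta)=A(w\zeta)$. A \emph{frame} is an element of $\U/\langle w\rangle$, so each frame has six representatives. A frame is \emph{conformal} if they lie in $\C^*$. Frames at a flat point of a surface are defined in the same way, with the tangent plane as target.

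\begin{lemma}\label{frames}
\begin{enumerate}
\item[(a)] There is a smooth deformation retraction of $\U$ onto $\C^*$ which commutes with $A\mapsto Aw$. In particular, $\U$ is connected.
\item[(b)] For each compact set $\V\subset\U$ there is $\epsilon>0$ with the following property. If $F$ is a Lipschitz map on a lattice triangle and $\|dF-cA\|\le\epsilon|c|$ almost everywhere for some $A\in\V$ and $c\in\C^*$, then $F$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A(\zeta)=c(\zeta+\mu\bar\zeta)$ with $|\mu|<1$. The ordered triple of angles of $A(\triangle)$ is a smooth coordinate for $\mu$. Keep $c$ fixed and move this triple linearly to $(\pi/3,\pi/3,\pi/3)$. The map $A\mapsto Aw$ multiplies $c$ by $w$ and permutes the angles cyclically, so it commutes with this deformation. This proves (a).

In (b), the triangle is convex, so $F-cA$ is $\epsilon|c|$-Lipschitz on it. Thus the differences of $F$ along the three sides are within $\epsilon|c|$ of those of $cA$. The claim follows from the compactness of $\V$.
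\end{proof}

\subsection{Lattice structures and straightening}

\begin{definition}
A lattice structure on an oriented surface $X$ is an atlas of orientation-preserving topological charts on the complement of a finite set, such that
\begin{enumerate}
\item the transition maps are locally of the form $\zeta\mapsto w^j\zeta+\lambda$ with $\lambda\in\Lambda$,
\item the charts send $\partial X$ into lattice lines,
\item near each omitted point, the structure is that of a cone or a sector made of lattice triangles with a common vertex.
\end{enumerate}
\end{definition}

The charts pull back the Euclidean metric to $X$. If this metric is complete, for example if $X$ is compact, then the preimages of the lattice lines cut $X$ into copies of lattice triangles. We call these the \emph{curved triangles}.

Suppose that $X$ also has a polyhedral metric, unrelated to the lattice structure. A curved triangle is \emph{good} if it lies in a subset of $X$ isometric to a convex planar set, and the inverse of its chart is a good map. The Euclidean triangle spanned by its vertices in that convex set is its \emph{straightening}.

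\begin{lemma}\label{straighten}
Let $X$ be a polyhedral surface with a lattice structure. Suppose that all curved triangles are good, and that the cone points and boundary corners of $X$ are among their vertices. Then the straightenings form a triangulation of $X$.
\end{lemma}

\begin{proof}
Define $f:X\to X$ on each curved triangle as the chart followed by the affine map onto the straightening. These maps agree on common edges, and $f$ restricts to a homeomorphism of $\partial X$. Linear interpolation in the convex sets gives a homotopy from the identity to $f$ which preserves $\partial X$. So $f$ has degree one.

Since $f$ preserves orientation on each triangle, a point outside the images of the edges has exactly one preimage. For the same reason, $f$ is a local homeomorphism across each interior edge, and it maps the triangles at a vertex to a fan that turns in one direction. A fan that overlapped itself would give points with two preimages. Hence $f$ is a local homeomorphism of degree one, and so a homeomorphism.
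\end{proof}

\section{Local models with exact angle bounds}\label{models}

Let $\Sigma_\alpha=\{re^{i\phi}: r\ge0,\ 0\le\phi\le\alpha\}$ and $\Sigma=\Sigma_{\pi/3}$. We write points of $\Sigma$ as $\zeta=x+yw$ with $x,y\ge0$, and set $s=x+y$.

\subsection{Vertices of degrees five and seven}

\begin{lemma}\label{power}
For $\beta=6/5$ and $\beta=6/7$, the map $\zeta\mapsto\zeta^\beta$ is good on every lattice triangle in $\Sigma$.
\end{lemma}

\begin{proof}
We check that the straightened triangles have their angles in $[2\pi/7,2\pi/5]$. The triangle $\triangle$ gives an isosceles triangle with angles $(2\pi/5,3\pi/10,3\pi/10)$ or $(2\pi/7,5\pi/14,5\pi/14)$. The triangle with vertices $1,1+w,w$ gives an isosceles triangle with base angle
$$\arctan\frac{3^{\beta/2}-\cos(\beta\pi/6)}{\sin(\beta\pi/6)}.$$
This lies in $(62^\circ,63^\circ)$ for $\beta=6/5$ and in $(58^\circ,59^\circ)$ for $\beta=6/7$. So both triangles are good.

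Every other lattice triangle in $\Sigma$ subtends an angle less than $35^\circ$ at the origin. Indeed, the two remaining triangles in $\{s\le2\}$ subtend $30^\circ$. The others are at distance at least $\sqrt3$ from $0$, and subtend at most $2\arctan(1/(2\sqrt3))<33^\circ$.

Along a side $\zeta_1\zeta_2$, the quotient $(\zeta_2^\beta-\zeta_1^\beta)/(\zeta_2-\zeta_1)$ is an average of $\beta\zeta^{\beta-1}$. Since $|\beta-1|\le1/5$, the arguments of the three quotients lie in an interval of length less than $7^\circ$. Hence the straightened triangle is positively oriented and its angles lie in $(53^\circ,67^\circ)$.
\end{proof}

\subsection{Corners}

The power map from $\Sigma$ onto $\Sigma_\alpha$ has exponent $3\alpha/\pi$. So power maps for different angles cannot be glued along a ray. The next lemma provides one exponent for all angles, including $a$ and $b$.

\begin{lemma}\label{corner}
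There are $\sigma\in(-1/2,1/2)$ and homeomorphisms $F_\alpha:\Sigma\to\Sigma_\alpha$ for $\alpha\in[a,b]$, smooth away from $0$, such that
\begin{enumerate}
\item[(a)] $F_\alpha(r\zeta)=r^{1-\sigma}F_\alpha(\zeta)$ for $r>0$, $F_\alpha(1)=1$ and $F_\alpha(w)=e^{i\alpha}$,
\item[(b)] $F_\alpha$ is good on every lattice triangle in $\Sigma$,
\item[(c)] on $\{s=1\}$, the maps $dF_\alpha$ lie in a compact subset of $\U$ and the second derivatives of $F_\alpha$ are bounded, uniformly in $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\sigma$ and $\tau$, define $F(0)=0$ and
\begin{equation}\label{corner map}
F(x+yw)=s^{-\sigma}\Big(x+ye^{i\alpha}-\tau\,\frac{xy}{s}\,(1+e^{i\alpha})\Big).
\end{equation}
This map satisfies (a). On $\{s=1\}$ it is $C^1$-close to a linear map, so its argument increases strictly from $0$ to $\alpha$. Hence $F$ is a homeomorphism onto $\Sigma_\alpha$. The straightening of $F(\triangle)$ has angles $\alpha,(\pi-\alpha)/2,(\pi-\alpha)/2$, which lie in $[a,b]$ by (\ref{window}).

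Any other lattice triangle lies between the rows $s=j$ and $s=j+1$ for some $j\ge1$. Its side parallel to $1$ starts at a point of row $j$, say with $y=pj$. Its side parallel to $w$ starts at a point of row $j$, say with $x=qj$. Then
\begin{equation}\label{pq}
p,q\in[0,1],\qquad p+q\ge1.
\end{equation}
Set $c_1=j\log(1+1/j)$ and $c_2=j/(j+1)$. Along the sides with directions $1$, $w$ and $w-1$, the function $xy/s$ increases by $c_2p^2$, $c_2q^2$ and $c_3(q-p)$ respectively. Here $c_3=1$ if the third side is in row $j$, and $c_3=c_2$ otherwise. All three numbers $c_1,c_2,c_3$ lie in $[1/2,1]$.

The difference of $F$ along the first side, multiplied by $(j+1)^\sigma$, is
$$1-\sigma c_1(1-p+pe^{i\alpha})-\tau c_2p^2(1+e^{i\alpha})+O(\sigma^2+\tau^2).$$
The second side is symmetric to the first. Along the third side, the difference is a positive multiple of $e^{i\alpha}-1-\tau c_3(q-p)(1+e^{i\alpha})$. Therefore, compared with the case $\sigma=\tau=0$, the three sides are rotated by
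\begin{equation}\label{rotations}
\begin{aligned}
\phi_1&=-(\sigma c_1p+\tau c_2p^2)\sin\alpha,\\
\phi_2&=(\sigma c_1q+\tau c_2q^2)\sin\alpha,\\
\phi_3&=\tau c_3(q-p)\cot(\alpha/2),
\end{aligned}
\end{equation}
up to errors $O(\sigma^2+\tau^2)$ which are uniform in the triangle and in $\alpha$. Up to the same errors, the angles of the straightened triangle are
\begin{equation}\label{angles}
\alpha+(\phi_2-\phi_1),\qquad \frac{\pi-\alpha}{2}-(\phi_3-\phi_1),\qquad \frac{\pi-\alpha}{2}-(\phi_2-\phi_3).
\end{equation}
Differentiating (\ref{corner map}) shows that the same formulas give the angles of $dF(\triangle)$ at any point other than $0$, with $p=y/s$, $q=x/s$ and $c_1=c_2=c_3=1$.

It remains to choose $\sigma$, independent of $\alpha$, and $\tau=\tau(\alpha)$ so that the angles (\ref{angles}) lie in a compact subinterval of $(a,b)$. For $a<\alpha<b$, the unperturbed angles already lie in $(a,b)$. At an endpoint $\alpha\in\{a,b\}$ there are two cases.

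\textbf{Case 1}: $(\pi-\alpha)/2\in(a,b)$. Only the first angle has to move. By (\ref{pq}), we have $c_2(p^2+q^2)\ge1/4$ and $c_1(p+q)\le2$. If $\alpha=a$, take $\tau=9|\sigma|$, which gives $\phi_2-\phi_1\ge\frac14|\sigma|\sin\alpha$. If $\alpha=b$, take $\tau=-9|\sigma|$, which gives $\phi_2-\phi_1\le-\frac14|\sigma|\sin\alpha$. Either sign of $\sigma$ is allowed.

\textbf{Case 2}: $(\pi-\alpha)/2$ is the other endpoint of $[a,b]$. All three angles have to move. Take $\tau=\kappa\sigma$, where $\kappa=\frac1{16}\sin\alpha\tan(\alpha/2)$. If $p\le1/4$, then $q-p\ge1/2$ and
$$\frac{\phi_3-\phi_1}{\sigma}\ge\frac{\kappa}{4}\cot\frac{\alpha}{2}=\frac{\sin\alpha}{64}.$$
If $p\ge1/4$, then
$$\frac{\phi_3-\phi_1}{\sigma}\ge\frac{\sin\alpha}{8}-\kappa\cot\frac{\alpha}{2}=\frac{\sin\alpha}{16}.$$
By symmetry, $(\phi_2-\phi_3)/\sigma\ge\frac1{64}\sin\alpha$ as well. So all three angles move into $(a,b)$, provided that $\sigma>0$ if $\alpha=a$, and $\sigma<0$ if $\alpha=b$.

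Case 2 occurs for at most one endpoint, because $a=\pi-2b$ and $b=\pi-2a$ together force $a=b$. So one sign of $\sigma$ serves both endpoints. Use the value of $\tau$ chosen at $a$ for all $\alpha\le\pi/3$, and the value chosen at $b$ for all $\alpha>\pi/3$. For $\alpha$ in fixed neighborhoods of $a$ and $b$, the angles that have to move still move in the right direction, by at least a constant times $|\sigma|$. For the other $\alpha$, the unperturbed angles lie in a compact subinterval of $(a,b)$. Taking $|\sigma|>0$ small enough proves (b) and (c).
\end{proof}

\subsection{Dislocations}

A multi-valued function has \emph{period} $\lambda$ around a Jordan curve if it increases by $\lambda$ after one counterclockwise turn.

\begin{lemma}\label{dislocation}
There is $B>0$ with the following property. Let $\lambda\in\Lambda$ with $|\lambda|\ge B$, and let $\V\subset\U$ be compact. Then there are constants $R$ and $M$ such that for each $A\in\V$ the plane has a complete lattice structure satisfying
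\begin{enumerate}
\item[(a)] all curved triangles are good, and at most $M$ of them meet $\{|z|\le R\}$,
\item[(b)] on $\{|z|\ge R\}$, the charts are given by the branches of a smooth function $\zeta$ with period $\lambda$ and $\|d\zeta-A^{-1}\|\le M/|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $A$ be the identity. Consider the multi-valued function
$$\xi(z)=\int_0^z\Big(\frac{u-1}{u}\Big)^{1/6}du,$$
starting in the upper half-plane with the branch of the integrand that tends to $1$ at infinity. Then
$$\xi(1)=e^{i\pi/6}\int_0^1u^{-1/6}(1-u)^{1/6}du=\frac{\pi}{3}e^{i\pi/6}.$$
The monodromy is generated by rotations through multiples of $\pi/3$ about $0$ and $\xi(1)$. Near infinity $\xi'=1-\frac1{6z}+O(|z|^{-2})$, so the period there is $-\pi i/3$. Near $0$ and near $1$ respectively,
$$\xi=cz^{5/6}(1+g_0(z)),\qquad \xi-\xi(1)=c'(z-1)^{7/6}(1+g_1(z)),$$
where $g_0,g_1$ are holomorphic and $g_0(0)=g_1(1)=0$.

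For $j=0,1$, multiply $g_j$ by a cutoff function which vanishes for $|z-j|\le r$, equals $1$ for $|z-j|\ge2r$, and has gradient $O(1/r)$. This leaves the monodromy unchanged and changes $d\xi$ by a relative error $O(r)$. Fix a small $r$, and keep the name $\xi$ for the new function.

Set $L=3i\lambda/\pi$ and $\zeta(z)=L\xi(z/L)$. The period of $\zeta$ at infinity is $\lambda$. The two centers of rotation are now $0$ and $L\xi(1)=w^2\lambda$, which belong to $\Lambda$. So the branches of $\zeta$ define a lattice structure, with a vertex of degree $5$ at $0$ and a vertex of degree $7$ at $L$. It is complete, since $d\zeta$ tends to the identity at infinity.

As $|\lambda|\to\infty$, the curved triangles become uniformly small in the variable $z/L$. In this variable, a triangle contained in the disk of radius $r$ about $0$ or $1$ is good by Lemma \ref{power}. Any other triangle avoids the disks of radius $r/2$. Outside those disks, the branches of $d\xi$ and their inverses are bounded and uniformly continuous. So on such a triangle, the derivative of the inverse chart is within relative error $O(r)+o(1)$ of a fixed similarity. The triangle is good by Lemma \ref{frames}(b) once $|\lambda|\ge B$, for a suitable $B$.

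Now let $A\in\V$. Since $\U$ is open and connected, there is a smooth path $A_t$ in $\U$ which equals the identity for $t\le0$ and $A$ for $t\ge1$. We can choose these paths in one compact subset of $\U$ and with uniformly bounded speed. Define
$$\Phi(z)=A_{t(z)}z,\qquad t(z)=\delta\log(|z|/R_0).$$
Then $d\Phi=A_{t(z)}+O(\delta)$. For small $\delta$, the map $\Phi$ is a proper local diffeomorphism of the plane, hence a diffeomorphism.

Push the lattice structure forward by $\Phi$. The curved triangles contained in $\{|z|\le R_0\}$ do not change. On each of the others, the derivative of $\Phi\circ\zeta^{-1}$ is within $O(\delta+1/R_0)$ of a fixed $A_t$. By Lemma \ref{frames}(b), these triangles are good if $\delta$ is small and $R_0$ is large. Near infinity the new chart is $\zeta\circ A^{-1}$, which satisfies (b). All choices depend only on $\lambda$ and $\V$.
\end{proof}

\section{The construction of conforming triangulations}\label{global}

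We keep the assumptions of Theorem \ref{main}. In this section, $C$ and the constants implied by $O(\cdot)$ depend only on $a,b,\eta,\Theta$. The $m$-th \emph{standard subdivision} of a triangulation cuts each triangle into $m^2$ congruent triangles similar to it.

\subsection{Splitting the corners}

\begin{lemma}\label{split}
There are a geodesic graph $\Gamma'\supset\Gamma$ and a conforming triangulation $\K'$ of $(S,\Gamma')$, with $|\K'|\le C|\K|$ and all angles at least $1/C$, such that each vertex $v$ of $\K'$ is of one of the following types.
\begin{enumerate}
\item[(I)] $v$ is a vertex of $\Gamma$. It is not isolated in $\Gamma'$, and all corners of $(S,\Gamma')$ at $v$ have angles in $[a,b]$.
\item[(II)] $v$ is not a vertex of $\Gamma$, and all corners of $(S,\Gamma')$ at $v$ have angle $\pi$ or $2\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to the third standard subdivision of $\K$. The stars of the vertices of $\Gamma$ then have disjoint interiors. Let $v$ be such a vertex, and let $r$ be its distance to the edges opposite to it in its star. Write the angle of each corner at $v$ as $k\alpha$ with $\alpha\in[a,b]$. Divide the corner into $k$ equal parts by segments of length $r/2$ issuing from $v$. This takes $k$ segments if $v$ is isolated, and $k-1$ otherwise. Add these segments to $\Gamma$ to obtain $\Gamma'$.

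Erase the interior edges of the star which are not in $\Gamma'$. Triangulate the star again by a maximal family of non-crossing geodesic arcs, using the tips of the segments as the only new vertices.

The star has at most $\Theta/\eta$ triangles, and there are at most $\Theta/a$ segments. So up to scale, the stars with their segments range over finitely many compact families. A triangulation of one member of a family persists for all nearby members. Hence the new triangulations can be chosen with a uniform lower bound on their angles. The remaining assertions are clear.
\end{proof}

Faces of $\K'$ with a common vertex have comparable diameters. Let $X$ be the surface $S$ cut open along the edges of $\Gamma'$. We will triangulate $X$ so that the two copies of each edge receive the same vertices.

\subsection{A frame field}

For a vertex $v$ of $\K'$, let $h_v$ be the length of the shortest edge at $v$. Let $D_v$ be the disk of radius $ch_v$ about $v$, for a small constant $c>0$. These disks meet each face in three well separated sectors. We define a chart $\xi$ on each corner of $D_v$, using an isometric coordinate $z$ centered at $v$.

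If $v$ has type (I), identify the corner with a part of $\Sigma_\alpha$. Set $\xi=F_\alpha^{-1}(z/h_v)$ and $\sigma_v=\sigma$, as in Lemma \ref{corner}. If $v$ has type (II), choose $z$ so that any edges of $\Gamma'$ at $v$ are real. Set $\xi=z/h_v$ and $\sigma_v=0$. In both cases, on each edge of $\Gamma'$ at $v$ we have
\begin{equation}\label{radial}
|\xi|=(|z|/h_v)^{1/(1-\sigma_v)},
\end{equation}
whichever adjacent corner is used.

Orient each edge $e$ of $\K'$ that lies in $\Gamma'$, and choose an increasing coordinate $x_e:e\to[0,1]$ as follows. In the disk about the initial vertex, $x_e$ is given by (\ref{radial}). In the disk about the terminal vertex, $1-x_e$ is given by (\ref{radial}). Since $c$ is small, we can interpolate smoothly between the disks. We do so in such a way that, when $e$ is scaled to unit length, $1/C\le x_e'\le C$ and $|x_e''|\le C$ there. The same coordinate is used on both copies of $e$ in $\partial X$.

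\begin{lemma}\label{field}
There are finitely many further disks $D_p$, with centers $p$, inside the faces of $\K'$, and a continuous frame field $A$ on $X$ minus the points $v$ and $p$, such that
\begin{enumerate}
\item[(a)] $A=(d\xi)^{-1}$ on each disk $D_v$ and $D_p$, where on $D_p$ the function $\xi$ is a constant multiple of $(z-p)^{5/6}$ or $(z-p)^{7/6}$,
\item[(b)] along each edge $e\subset\partial X$, one representative of $A$ satisfies $A(1)=\partial/\partial x_e$,
\item[(c)] when a face is scaled to unit diameter, the disks meeting it are disjoint and have radii at least $1/C$, and outside the concentric disks of a quarter of the radius, $A$ is $C$-Lipschitz with representatives in a compact set $\V\subset\U$ depending only on $a,b,\eta,\Theta$,
\item[(d)] $A$ is conformal on each face whose vertices all have type (II).
\end{enumerate}
\end{lemma}

\begin{proof}
Define $A$ on the disks $D_v$ by (a). The required bounds there follow from Lemma \ref{corner}(a) and (c).

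Next we extend $A$ along the edges of $\K'$. On an edge $e\subset\partial X$, a representative of $A$ is determined by the vector $A(1)=\partial/\partial x_e$ and the three angles of $A(\triangle)$. We interpolate these angles linearly between the two disks. On any other edge, we join the two given frames by a path of bounded speed, using Lemma \ref{frames}(a). If both ends have type (II), we take the path to be conformal.

Now consider a face, scaled to unit diameter. The field is defined on the boundary of the region left after removing the three sectors. Choose a round disk $D$ of radius at least $1/C$ in this region, at distance at least $1/C$ from its boundary. The annulus between the boundary and $D$ is $C$-bi-Lipschitz to a fixed round annulus. On its outer half, use the retraction of Lemma \ref{frames}(a) to deform the boundary values to conformal frames.

A conformal frame $A\in\C^*/\langle w\rangle$ is the same as a nonzero number $f=A^{-6}$. So we have obtained a $C$-Lipschitz loop $f$ in a fixed compact subset of $\C^*$. Its winding number $j$ is bounded. Choose $|j|$ well separated points $p$ in the concentric disk of $D$ with half the radius, and set
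$$f_0(z)=\prod_p(z-p)^{\operatorname{sign}j}.$$
By cutting off the logarithm of the other factors, modify $f_0$ so that it is a constant multiple of $(z-p)^{\pm1}$ on a small disk $D_p$ about each $p$. Define $A^{-6}=f_0$ on $D$. The loops $f$ and $f_0|_{\partial D}$ have the same winding number, so their quotient has a logarithm with bounded size and Lipschitz constant. Interpolating this logarithm linearly defines $A$ on the inner half of the annulus.

On $D_p$, the primitive $\xi$ of $f_0^{1/6}$ that vanishes at $p$ has the form stated in (a). Properties (b), (c) and (d) hold by construction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $m$ be a large integer, to be fixed at the end, and set $n=m^2$. We construct a lattice structure on $X$ whose triangles follow the field $A/n$, except near dislocations.

The charts will be the branches of a function $\zeta$ defined modulo $\Lambda$. This function is attached to a local representative $A$ of the frame field, and replacing $A$ by $Aw$ replaces $\zeta$ by $w^{-1}\zeta$. This is consistent because $w\Lambda=\Lambda$.

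For the estimates in a face of $\K'$, we first scale the face to unit diameter as in Lemma \ref{field}. We then dilate it by the factor $n$, and write $A$ for the field $z\mapsto A(z/n)$. Thus $A$ is $(C/n)$-Lipschitz outside the disks of a quarter of the radius, and $d(n\xi)=A^{-1}$ on the disks. The triangles of the $m$-th standard subdivision of $\K'$ are called \emph{blocks}. They have diameter $m$.

\textbf{Step 1}: \emph{the disks and the boundary.} Call a block \emph{fixed} if it meets one of the disks concentric with $D_v$ or $D_p$ and of half the radius. Call it \emph{free} otherwise. For large $m$, a fixed block lies in the corresponding full disk, and we set $\zeta=n\xi$ on it. On each edge $e\subset\partial X$, set $\zeta=nx_e$ for the representative in Lemma \ref{field}(b). For this representative, $\xi=x_e$ near the initial vertex of $e$ and $\xi=x_e-1$ near the terminal vertex. Since $n$ is an integer, the two definitions agree modulo $\Lambda$.

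\textbf{Step 2}: \emph{the edges of the free blocks.} Set $\zeta=0$ at all block vertices where it is not yet defined. On each remaining block edge, integrate $A^{-1}$ starting from one endpoint. Then add a linear correction so that the value at the other endpoint is right modulo $\Lambda$. The total correction can be taken of modulus at most $1$. So along every edge of a free block,
\begin{equation}\label{close}
d\zeta=A^{-1}+O(1/m).
\end{equation}

Cut each free block by a median into two \emph{cells}, and define $\zeta$ on the median in the same way. On a cell, $A$ varies by $O(m/n)=O(1/m)$, and the perimeter is $O(m)$. By (\ref{close}), the period of $\zeta$ around the cell is an element of $\Lambda$ of modulus at most some constant $C_0$, independent of $m$.

Fix $\lambda_0\in\Lambda$ with $|\lambda_0|\ge B+C_0$, where $B$ is given by Lemma \ref{dislocation}. On each median, add to $\zeta$ a linear function which goes from $0$ to $\lambda_0$. This changes neither the endpoint values modulo $\Lambda$ nor the validity of (\ref{close}). Now the period $\lambda$ around each cell satisfies
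\begin{equation}\label{periods}
B\le|\lambda|\le|\lambda_0|+C_0.
\end{equation}

\textbf{Step 3}: \emph{filling the cells.} Let $T$ be a cell with period $\lambda$. Put the origin at its incenter, and let $3\rho$ be its inradius, so that $\rho\ge m/C$. Let $\zeta_0$ be the lattice structure of Lemma \ref{dislocation} for $\lambda$ and $A(0)\in\V$. By (\ref{periods}), only finitely many $\lambda$ occur. Hence the constants $R$ and $M$ of that lemma are uniform, and $\rho>R$ for large $m$. On $T\cap\{|z|\ge\rho\}$, the function $\zeta_0$ satisfies (\ref{close}).

The functions $\zeta$ and $\zeta_0$ have the same period around $\partial T$. So their difference lifts to a single-valued function $g:\partial T\to\C$. This function is $O(1/m)$-Lipschitz, by (\ref{close}) and the lower bound on the angles of $T$. Its oscillation is therefore $O(1)$, and after subtracting an element of $\Lambda$ we have $|g|=O(1)$.

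Set $g=0$ on $\{|z|\le2\rho\}$. This disk is at distance $\rho$ from $\partial T$, so $g$ is still $O(1/m)$-Lipschitz. Extend its real and imaginary parts to $T$ with the same Lipschitz constants, and define $\zeta=\zeta_0+g$ on $T$. Then $\zeta$ has the prescribed values on $\partial T$ and coincides with the model on $\{|z|\le2\rho\}$. It satisfies (\ref{close}) almost everywhere on $T\cap\{|z|\ge\rho\}$.

\textbf{Step 4}: \emph{the angles.} By the \emph{model disks} we mean the disks of half the radius in Step 1 and the disks $\{|z|\le2\rho\}$ in Step 3. Let $W$ be the complement in $X$ of the concentric disks with half the radii of the model disks. On $W$, the estimate (\ref{close}) holds almost everywhere, and $A$ is $(C/n)$-Lipschitz with values in $\V$.

So for large $m$, each branch of $\zeta$ on $W$ is locally a small Lipschitz perturbation of an orientation-preserving linear isomorphism. It is therefore a chart. This includes the points of $\partial X$, which are sent into lattice lines by Step 1. On the model disks, $\zeta$ is given by the models themselves. Thus $\zeta$ defines a lattice structure on $X$.

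A curved triangle contained in a model disk is good. At a vertex of type (I), this follows from Lemma \ref{corner}(a) and (b). At a vertex of type (II), the triangle is equilateral. At a point $p$ we use Lemma \ref{power}, and in a cell we use Lemma \ref{dislocation}.

Any other curved triangle contains a point $z_0$ outside all model disks. This point is at distance at least $m/C$ from $X\setminus W$, and the inverse charts are locally $C$-Lipschitz over $W$. So for large $m$, the triangle has diameter $O(1)$ and lies in $W$. It is far from the vertices of $\K'$, so it lies in a flat disk or half-disk. The derivative of its inverse chart is $A(z_0)+O(1/m)$. This also holds if the triangle crosses an interior edge of $X$, because the frame field is continuous there and adjacent faces have comparable diameters. By Lemma \ref{frames}(b), the triangle is good once $m$ exceeds a constant depending only on $a,b,\eta,\Theta$. Fix such an $m$.

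By Lemma \ref{straighten}, the straightened triangles triangulate $X$ and have all angles in $[a,b]$. The vertices on an edge $e\subset\partial X$ are the points where $nx_e$ is an integer. They are the same on both copies of $e$. Gluing back gives a conforming triangulation $\T$ of $(S,\Gamma)$, which proves (a).

\textbf{Step 5}: \emph{counting the triangles.} We estimate the area of a face of $\K'$ in the metric pulled back by the charts. The fixed blocks contribute $O(n^2)$, since $\xi$ is bounded. Each of the at most $2m^2$ cells contributes $O(m^2)$, by Lemma \ref{dislocation} and (\ref{close}). So the area of the face is $O(m^4)$. Each curved triangle has area $\sqrt3/4$, and it lies in one face or in two adjacent faces. As $m$ is now a constant, each face meets at most $C$ curved triangles. Together with Lemma \ref{split}, this proves (b).

Finally, consider the faces whose vertices all have type (II). The frames on them are conformal, by Lemma \ref{field}(d). On these faces we may therefore apply Lemmas \ref{frames}(b), \ref{power} and \ref{dislocation} with the window $[2\pi/7,2\pi/5]$ in place of $[a,b]$, taking $B$ and $m$ large enough for both windows. Then every curved triangle contained in the union of these faces is good for the smaller window. There are at most $C$ other faces for each vertex of $\Gamma$. This proves (c). \qed

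\subsection{Sharpness}\label{sharpness}

\begin{proof}[Proof of Corollary \ref{sharp bounds}]
Set $a=t$ and $b=\max\{(\pi-t)/2,2t\}$. For $t\le\pi/4$, this is a window containing $[2\pi/7,2\pi/5]$. Since $b\ge2a$, we have $\bigcup_k[ka,kb]=[t,\infty)$. So Theorem \ref{main} applies.

A corner of angle $t$ forces a triangle with an angle at most $t$, and hence with an angle at least $(\pi-t)/2$. If all angles are at least $t$, then a corner of angle slightly less than $2t$ cannot be divided. So the interval cannot be made smaller. A corner of angle $\pi/2$ forces an angle at most $\pi/4$, whether it is divided or not. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thresholds}]
We use the combinatorial Gauss-Bonnet formula, as in \cite{B1,Ge}. If $d(v)$ is the number of triangles at a vertex $v$, then
\begin{equation}\label{GB}
\sum_{v\notin\partial S}(6-d(v))+\sum_{v\in\partial S}(3-d(v))=6\chi(S).
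\end{equation}
In both examples below, $\Gamma=\partial S$ and all corner angles tend to $\pi$ as $N\to\infty$. Since $3a<\pi<3b$, the corner condition holds for large $N$. Suppose that a triangulation with all angles in $[a,b]$ exists.

If $b<2\pi/5$, let $S$ be a regular $N$-gon. For large $N$, we have $d(v)\ge6$ in the interior and $d(v)\ge3$ on the boundary. So the left side of (\ref{GB}) is at most $0$, while $\chi(S)=1$.

If $a>2\pi/7$, let $S$ be a regular $N$-gon with two small disjoint regular $N$-gons removed from its interior. For large $N$, we have $d(v)\le6$ in the interior and $d(v)\le3$ on the boundary. So the left side of (\ref{GB}) is at least $0$, while $\chi(S)=-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} M. Bern, D. Eppstein, \emph{Mesh generation and optimal triangulation}, in: Computing in Euclidean Geometry, World Scientific, 1992.

\bibitem{BEG} M. Bern, D. Eppstein, J. Gilbert, \emph{Provably good mesh generation}, J. Comput. System Sci. 48 (1994).

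\bibitem{B1} C. J. Bishop, \emph{Optimal angle bounds for Steiner triangulations of polygons}, Proceedings of the ACM-SIAM Symposium on Discrete Algorithms, 2022.

\bibitem{B2} C. J. Bishop, \emph{Uniformly acute triangulations of PSLGs}, Discrete Comput. Geom. 70 (2023).

\bibitem{BZ} Yu. D. Burago, V. A. Zalgaller, \emph{Polyhedral embedding of a net}, Vestnik Leningrad. Univ. 15 (1960).

\bibitem{CLX} Y. Chen, Y. Luo, X. Xu, \emph{The convergence of inversive distance circle packings to the Riemann mapping}, arXiv:2204.08145.

\bibitem{Ch} L. P. Chew, \emph{Guaranteed-quality mesh generation for curved surfaces}, Proceedings of the Ninth Symposium on Computational Geometry, 1993.

\bibitem{CM} Y. Colin de Verdi\`ere, A. Marin, \emph{Triangulations presque \'equilat\'erales des surfaces}, J. Differential Geom. 32 (1990).

\bibitem{Ge} J. L. Gerver, \emph{The dissection of a polygon into nearly equilateral triangles}, Geom. Dedicata 16 (1984).

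\bibitem{JTPS} W. Jakob, M. Tarini, D. Panozzo, O. Sorkine-Hornung, \emph{Instant field-aligned meshes}, ACM Trans. Graph. 34 (2015).

\bibitem{LSW} F. Luo, J. Sun, T. Wu, \emph{Discrete conformal geometry of polyhedral surfaces and its convergence}, Geom. Topol. 26 (2022), arXiv:2009.12706.

\bibitem{Ma} H. Maehara, \emph{On a proper acute triangulation of a polyhedral surface}, Discrete Math. 311 (2011).

\bibitem{Nye} J. F. Nye, \emph{Some geometrical relations in dislocated crystals}, Acta Metall. 1 (1953).

\bibitem{RLLSA} N. Ray, W. C. Li, B. L\'evy, A. Sheffer, P. Alliez, \emph{Periodic global parameterization}, ACM Trans. Graph. 25 (2006).

\bibitem{Ru} J. Ruppert, \emph{A Delaunay refinement algorithm for quality 2-dimensional mesh generation}, J. Algorithms 18 (1995).

\bibitem{Sa} S. Saraf, \emph{Acute and nonobtuse triangulations of polyhedral surfaces}, European J. Combin. 30 (2009).

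\bibitem{Sh} J. R. Shewchuk, \emph{Delaunay refinement algorithms for triangular mesh generation}, Comput. Geom. 22 (2002).

\end{thebibliography}

\end{document}
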